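\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bX}{{\bf X}}
\newcommand{\be}{{\bf e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Tournaments and loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moser conjectured that the number of tournament score sequences satisfies
$S_n\sim C4^n/n^{5/2}$. Proofs have been given by Kolesnik, by Donderwinkel
and Kolesnik, and by Bassan, Donderwinkel and Kolesnik.

We give a short proof that assumes only Landau's theorem and Stirling's
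formula, and has relative error $O(1/n)$. It compares score sequences with
periodic integer sequences whose second differences are at least $-1$.
We also recover the description of $C$ by random walks, and prove directly
the Airy integral that Donderwinkel and Kolesnik found by comparing two
formulas for $C$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each pair among $n$ players meets once, with no draws.
The outcome is a \emph{tournament}, and the numbers of wins, sorted as
$s_1\le\cdots\le s_n$, form its \emph{score sequence}. By Landau's
theorem \cite{Lan}, a weakly increasing sequence of $n$ integers arises
in this way precisely when
\begin{equation}\label{E_landau}
s_1+\cdots+s_k\ge\binom k2\quad\text{for }1\le k\le n,
\quad\text{with equality at }k=n.
\end{equation}

\subsection{Counting score sequences}
Write $S_n$ for the number of score sequences of length $n$, with $S_0=1$.
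Moser \cite{Mos} conjectured that $S_n\sim C4^n/n^{5/2}$. The order of
growth was established by Winston and Kleitman \cite{WK} and Kim and
Pittel \cite{KP}. Kolesnik \cite{Kol} deduced the conjecture from a
recursion of Claesson, Dukes, Frankl\'in and Stef\'ansson \cite{CDFS}.
Donderwinkel and Kolesnik \cite[Theorem 2]{DK} gave a second proof, using
integrated random walks. The shortest proof that we know of is that of
Bassan, Donderwinkel and Kolesnik \cite{BDK}.

We give an elementary proof. Put
\begin{equation}\label{E_V}
V_n=\frac1{2n}\sum_{k=1}^n(-1)^{n+d}\binom{2d}{d},
\quad d=\gcd(n,k),
\qquad\text{and}\qquad
\lambda=\sum_{n=1}^\infty\frac{V_n}{n4^n}.
\end{equation}

\begin{thm}\label{T_main}
We have $n^{5/2}S_n/4^n=C+O(1/n)$, where
\[
C=\frac1{2\sqrt\pi}\sum_{j=0}^\infty\frac{S_j}{4^j}
=\frac{e^\lambda}{2\sqrt\pi}.
\]
\end{thm}

The whole proof is in Sections \ref{S_key} and \ref{S_asy}. Its only
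outside ingredients are \eqref{E_landau} and Stirling's formula.

\subsection{The constant $C$}
In \cite{DK} the constant takes a different form. Let $Y$ be a simple
symmetric random walk from $0$, and put
$\check A_t=\lceil t/2\rceil+\sum_{i=1}^tY_i$. Let
\[
\zeta=\inf\{k\ge1:Y_{2k}=0,\ \check A_{2k}\le0\},
\qquad
\rho=\P(\zeta<\infty,\ \check A_{2\zeta}=0).
\]
(The stopping time in \cite[\S2.1]{DK} is to be read over positive even
times, as it is in \cite[\S6.3]{DK}.) Let $\cB$ be the area under a
standard Brownian excursion, and put
\[
I=\int_0^\infty\E[\exp(-6x^3\cB^2)]\sqrt{1+1/x}\,dx.
\]

\begin{thm}\label{T_C}
We have $\sum_{j\ge0}S_j/4^j=1/(1-\rho)$ and $I=\pi/\sqrt3$. Hence
\[
C=\frac1{1-\rho}\,\frac{\sqrt3}{2\pi^{3/2}}\,I.
\]
\end{thm}

Together, Theorems \ref{T_main} and \ref{T_C} give the main result of
\cite{DK} in its explicit form \cite[Theorem 7]{DK}. The value of $I$ is
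obtained in \cite[Corollary 3]{DK} by comparing two proofs of Moser's
conjecture, and a more direct explanation is requested there.
Section \ref{S_C} supplies one. That section is not needed for
Theorem \ref{T_main}. We do not treat the polymer and scaling limit
results of \cite{DK}.

\subsection{Earlier proofs}
Like \cite{Kol,BDK}, we pass through the recursion \eqref{E_key} below,
which was conjectured by Hanna \cite{OEIS} and proved in \cite{CDFS}.
The argument of \cite{BDK} first splits score sequences into irreducible
parts. Following a remark of Kleitman in \cite{Mos}, it then matches
cyclic shifts of their lattice paths with bridges whose area vanishes
modulo $n$, and inverts this map by moving a reference path and applying
Raney's lemma. Finally, it quotes a formula of von Sterneck \cite{Bac}
and a limit theorem of Hawkes and Jenkins \cite{HJ} for infinitely
divisible sequences.

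Our simplification is to let $V_n$ count certain periodic sequences,
which we call \emph{loops}. The recursion then comes from a single cut,
with no lattice paths, irreducible parts or cycle lemma. Moreover, each
score sequence is itself a loop, so $S_n\le V_n$. Substituting this bound
into the recursion takes the place of the limit theorem.

Several of the ingredients are known. The encoding \eqref{E_h} gives a
description of $S_n$ that is recorded in \cite{OEIS}. Cutting a marked
object at the last renewal point before its mark is the idea of
\cite[Lemma 2]{BDK}. In the language of chip-firing, loops correspond to
the complete linear system of the all-ones divisor on a cycle. Such
systems were counted using roots of unity by Brauner, Glebe and
Perkinson \cite{BGP}, and Lemma \ref{L_loops} is a case of that count and
of von Sterneck's. The splitting of a convolution in Section \ref{S_asy}
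is a standard device. What we add is the identification of score
sequences with the loops that vanish at the origin, the proof that results
from it, and the direct evaluation of $I$.

\section{The key formula}\label{S_key}

In this section we prove the following.

\begin{prop}\label{P_key}
For $n\ge1$, we have $S_n\le V_n$ and
\begin{equation}\label{E_key}
nS_n=\sum_{j=0}^{n-1}S_jV_{n-j}.
\end{equation}
\end{prop}

\subsection{Profiles and loops}
Write $\Delta h_k=h_{k-1}-2h_k+h_{k+1}$. A \emph{profile} of length $n$
is a sequence $(h_0,\ldots,h_n)$ of non-negative integers with
$h_0=h_n=0$ and $\Delta h_k\ge-1$ for $0<k<n$. Under the substitution
\begin{equation}\label{E_h}
h_k=s_1+\cdots+s_k-\binom k2,
\end{equation}
we have $\Delta h_k=s_{k+1}-s_k-1$. So by \eqref{E_landau}, profiles are
in bijection with score sequences, and there are $S_n$ of length $n$.

A \emph{loop} of length $n\ge1$ is an $n$-periodic sequence
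$h\colon\Z\to\Z$ with $\min h=0$ and $\Delta h_k\ge-1$ for all $k$.
The period need not be minimal, and a shift of a loop is a different loop
unless the two sequences are equal.

\begin{lemma}\label{L_loops}
There are $V_n$ loops of length $n$.
\end{lemma}

\begin{proof}
We count loops by their second differences. Let $x$ be an $n$-periodic
integer sequence. A solution of $\Delta h=x$ is determined by $h_0$ and
$u=h_1-h_0$, and satisfies
\[
h_{n+1}-h_n=u+\sum_{j=1}^nx_j,
\qquad
h_n=h_0+nu+\sum_{j=1}^n(n-j)x_j.
\]
It is therefore $n$-periodic exactly when $\sum x_j=0$ and
$nu=\sum jx_j$. These conditions fix $u$, and $\min h=0$ then fixes $h_0$.
Putting $g_j=x_j+1$, we see that loops correspond to non-negative integers
$g_1,\ldots,g_n$ with $\sum g_j=n$ and $\sum j(g_j-1)\equiv0\pmod n$.
Their number is
\[
\frac1n\sum_{\omega^n=1}\omega^{-(1+\cdots+n)}\,
[z^n]\prod_{j=1}^n\frac1{1-\omega^jz}.
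\]
If $\omega=e^{2\pi ik/n}$ and $d=\gcd(n,k)$, then
$\prod_j(1-\omega^jz)=(1-z^{n/d})^d$. Comparing leading coefficients gives
$\omega^{1+\cdots+n}=(-1)^{n+d}$. Since
$[z^n](1-z^{n/d})^{-d}=\binom{2d-1}{d}=\frac12\binom{2d}{d}$, we
obtain \eqref{E_V}.
\end{proof}

\subsection{Cutting at a zero}
At a zero of a non-negative sequence, the condition $\Delta h_k\ge-1$
holds automatically. Profiles can therefore be cut at zeros and joined end
to end. In particular, repeating a profile periodically gives a loop, and
one period of a loop, read from a zero, is a profile.

\begin{proof}[Proof of Proposition \ref{P_key}]
Profiles of length $n$ correspond to the loops of length $n$ with $h_0=0$.
Hence $S_n\le V_n$.

The left side of \eqref{E_key} counts profiles $h$ of length $n$ with a
mark $t\in\{0,\ldots,n-1\}$. Cut $h$ at its last zero $j\le t$. The first
piece $(h_0,\ldots,h_j)$ is a profile of length $j$. Repeat the second
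piece $(h_j,\ldots,h_n)$ periodically, and shift it so that the mark is at
the origin. This gives a loop of length $n-j$.

Conversely, take a profile of length $j<n$ and a loop $\ell$ of length
$n-j$. Let $-r$ be the last zero of $\ell$ at or before the origin, so that
$0\le r<n-j$. Join $(\ell_{-r},\ldots,\ell_{n-j-r})$ to the end of the
profile, and mark $t=j+r$. These two maps are inverse to each other, which
proves \eqref{E_key}.
\end{proof}

\section{The asymptotics}\label{S_asy}

\begin{proof}[Proof of Theorem \ref{T_main}]
Put $a_n=S_n/4^n$, $b_n=V_n/4^n$ and $c=1/(2\sqrt\pi)$. The terms with
$k<n$ in \eqref{E_V} have $d\le n/2$, so
$V_n=\frac1{2n}\binom{2n}{n}+O(2^n)$. By Stirling's formula,
\[
b_n=cn^{-3/2}+O(n^{-5/2}).
\]
By Proposition \ref{P_key}, we have $a_n\le b_n$ and
\begin{equation}\label{E_split}
na_n=\sum_{0\le j\le n/2}a_jb_{n-j}+\sum_{n/2<j<n}a_jb_{n-j}.
\end{equation}

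{\bf The order.} Both sequences are $O(n^{-3/2})$, and so are summable.
Each product in \eqref{E_split} has an index that is at least $n/2$, so
both sums are $O(n^{-3/2})$. Hence $a_n=O(n^{-5/2})$.

{\bf The limit.} With this improved bound, the second sum in
\eqref{E_split} is $O(n^{-5/2})$. In the first sum,
$b_{n-j}=cn^{-3/2}+O((j+1)n^{-5/2})$, uniformly in $j$. Since
$\sum_j(j+1)a_j<\infty$ and $\sum_{j>n/2}a_j=O(n^{-3/2})$, we get
\[
na_n=cn^{-3/2}\sum_{j=0}^\infty a_j+O(n^{-5/2}).
\]

Finally, \eqref{E_split} says that $f(x)=\sum_ja_jx^j$ satisfies
$xf'(x)=f(x)\sum_kb_kx^k$. As $f(0)=1$, it follows that
$f(x)=\exp(\sum_kb_kx^k/k)$ for $0\le x<1$. Letting $x\uparrow1$ gives
$\sum_ja_j=e^\lambda$.
\end{proof}

\section{The constant and Airy integral}\label{S_C}

It remains to express $C$ in the terms of \cite{DK}. Theorem \ref{T_C}
follows from Propositions \ref{P_rho} and \ref{P_airy} below.

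\subsection{The random walk factor}

\begin{prop}\label{P_rho}
We have $\sum_{j\ge0}S_j/4^j=1/(1-\rho)$.
\end{prop}

\begin{proof}
Call a profile of length $k\ge1$ \emph{irreducible} if it has no interior
zero, and let $T_k$ count these. Cutting profiles at all of their zeros gives
\[
\sum_{j\ge0}S_j4^{-j}=\sum_{m\ge0}\Bigl(\sum_{k\ge1}T_k4^{-k}\Bigr)^m,
\]
and the left side is finite. So it suffices to show that
$\P(\zeta=k,\ \check A_{2k}=0)=T_k4^{-k}$.

We use the lattice path coding of Erd\H{o}s and Moser (see \cite{WK}). Let
$s_i$ be the number of up steps of $Y$ before its $i$th down step, and
define $h$ by \eqref{E_h}. For $j\ge1$, we have $Y_{2j}=0$ if and only if
$s_j\le j\le s_{j+1}$, that is,
\[
h_j\le h_{j-1}+1\quad\text{and}\quad h_j\le h_{j+1}.
\]
In particular, $Y_{2j}=0$ at each local minimum $j\ge1$ of $h$.
Furthermore, $Y_{2j}=0$ implies $\check A_{2j}=2h_j$. Indeed, both sides
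equal $j-j^2$ if the $j$ down steps come first, and both increase by $2$
when a down step is exchanged with an up step directly after it.

Suppose that $\zeta=k$ and $\check A_{2k}=0$, so that $h_0=h_k=0$. If
$h_j\le0$ for some $0<j<k$, then $h$ attains its minimum over $[0,k]$ at
an interior point, and this forces $\zeta<k$. Hence $(h_0,\ldots,h_k)$ is
an irreducible profile. Conversely, if $Y_{2k}=0$ and this profile is
irreducible, then $\zeta=k$ and $\check A_{2k}=0$. Each irreducible profile
comes from exactly one bridge of length $2k$, and that bridge has
probability $4^{-k}$.
\end{proof}

\subsection{The integral}

\begin{prop}\label{P_airy}
We have $I=\pi/\sqrt3$.
\end{prop}

The reason is that $\sqrt3\,I/\pi$ is the probability that a Brownian
bridge crosses its own mean level. To show this, we cut periodic walks at
their last zero, as we did loops. A size-biased first excursion appears,
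as it does in \cite[\S5]{DK}, but we will not need a local limit theorem.

Let $\bX$ be a standard Brownian bridge and $\be$ an independent standard
Brownian excursion, both on $[0,1]$. Then $\cB=\int_0^1\be_t\,dt$, and
$\cG=\int_0^1\bX_t\,dt$ is centered normal with variance $1/12$. Let
$\beta$ be a uniform simple random walk bridge of length $2n$, and $G_n$
its area (the sum of its values). Let $E_n$ be the area of a uniform
positive excursion of length $2n$. We use three classical facts.
\begin{enumerate}
\item The process $(2n)^{-1/2}\beta_{2nt}$, linearly interpolated,
converges in law to $\bX$ in the uniform topology \cite{Lig}.
\item The variable $(2n)^{-3/2}E_n$ converges in law to $\cB$
\cite[Theorem 3]{Tak}.
\item The variable $\be_t/\sqrt{t(1-t)}$ is distributed as the norm of a
standard normal vector in $\R^3$ \cite[Chapter XII, Theorem 4.2]{RY}.
\end{enumerate}
Write $\gamma_v$ for the centered normal density with variance $v$.

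\begin{lemma}\label{L_cut}
For every $\varepsilon>0$,
\begin{equation}\label{E_cut}
\E\int_{\min\bX}^{\max\bX}\gamma_\varepsilon(\cG-y)\,dy
=\int_0^1
\frac{\E\,\gamma_\varepsilon\bigl(t^{3/2}\cB+(1-t)^{3/2}\cG\bigr)}
{\sqrt{2\pi t(1-t)}}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $2n$-periodic walks $w\colon\Z\to\Z$ with steps $\pm1$ that
visit $0$. We list them in two ways. First, $w$ is obtained, uniquely, from
a bridge of length $2n$ by subtracting an integer $y$ in its range. Second,
read one period of $w$ from its last zero $-r\le0$. It consists of an
excursion, of either sign and of some length $2k$, followed by a bridge of
length $2n-2k$. The excursion, the bridge and $r\in\{0,\ldots,2k-1\}$ can
be chosen freely. There are $\binom{2k}{k}/(2k-1)$ such excursions.

Give $w$ the weight $\gamma_\varepsilon((2n)^{-3/2}\sum_{i=1}^{2n}w_i)$,
and divide the total weight by $\sqrt{2n}\binom{2n}{n}$. The sign of the
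excursion can be ignored, by symmetry. The two lists give
\[
\E\Biggl[\frac1{\sqrt{2n}}\sum_{y=\min\beta}^{\max\beta}
\gamma_\varepsilon\Bigl(\frac{G_n}{(2n)^{3/2}}-\frac y{\sqrt{2n}}\Bigr)\Biggr]
=\sum_{k=1}^np_{n,k}\,
\E\,\gamma_\varepsilon\Bigl(\frac{E_k+G_{n-k}}{(2n)^{3/2}}\Bigr),
\]
where $E_k$ and $G_{n-k}$ are independent, and
\[
p_{n,k}=\frac{2k}{2k-1}\,
\frac{\binom{2k}{k}\binom{2n-2k}{n-k}}{\sqrt{2n}\binom{2n}{n}}.
\]

The Riemann sum on the left is at most $1+\gamma_\varepsilon(0)$. By (1),
its expectation tends to the left side of \eqref{E_cut}. On the right,
take $k=\lceil nt\rceil$ with $0<t<1$. By Stirling's formula, $np_{n,k}$
tends to $(2\pi t(1-t))^{-1/2}$, and is at most a constant multiple of this
limit, uniformly in $n$ and $t$. By (1) and (2), the expectation in the
$k$th term tends to the numerator in \eqref{E_cut}. Dominated convergence
completes the proof.
\end{proof}

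\begin{proof}[Proof of Proposition \ref{P_airy}]
Let $\varepsilon\downarrow0$ in \eqref{E_cut}. The integral on the left is
at most $1$, and it tends to $1$ almost surely, because
$\min\bX<\cG<\max\bX$. So the left side tends to $1$.

On the right, averaging over $\cG$ turns the numerator into
$\E\,\gamma_v(t^{3/2}\cB)$, where $v=\varepsilon+(1-t)^3/12$. Since
$\gamma_v(z)\le\min(v^{-1/2},|z|^{-1})$, the variable
$\gamma_v(t^{3/2}\cB)$ is at most $10$ for $t\le1/2$, and at most $3/\cB$
for $t>1/2$. By Jensen's inequality and (3), we have
$\E[1/\cB]\le\int_0^1\E[1/\be_t]\,dt<\infty$. Dominated convergence
therefore gives
\[
1=\int_0^1\frac{\E\,\gamma_{(1-t)^3/12}(t^{3/2}\cB)}{\sqrt{2\pi t(1-t)}}\,dt
=\frac{\sqrt3}{\pi}\int_0^1
\E\exp\Bigl(-\frac{6t^3\cB^2}{(1-t)^3}\Bigr)\frac{dt}{\sqrt t\,(1-t)^2}.
\]
The substitution $x=t/(1-t)$ shows that the last integral is $I$.
\end{proof}

\end{document}
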